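# Optimal dimension dependence for factorization in Haar system Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y_n$ be the span of the first $n+1$ Haar levels in a Haar system Hardy space. Speckhofer proved that the identity of $Y_n$ factors, with almost optimal constant, through every bounded operator on $Y_N$ with large positive diagonal, provided $N\ge Cn^2$. We show that $N\ge 2n+O(1)$ suffices in every such space, and that $N\le 2n$ does not suffice in $L_\infty$. The optimal dimension dependence for the class is therefore quadratic. The upper bound extends to diagonals of arbitrary signs. If the factorization constant need only be bounded, then $N\ge(1+\alpha)n+O(1)$ suffices for every $\alpha>0$.

## 1. Introduction

### Setting

All spaces are real. Let $\mathcal D_j$ be the set of dyadic subintervals of $[0,1)$ of length $2^{-j}$, and let $V_j$ be the span of their indicators. Let $h_I$ be the $L_\infty$-normalized Haar functions, and put
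$$Y_n=\operatorname{span}\{h_I:|I|\ge2^{-n}\}=\Big\{f\in V_{n+1}:\int f=0\Big\}.$$

Let $\|\cdot\|_X$ be a norm on $\bigcup_jV_j$ that depends only on the distribution of $|f|$, with $\|1\|_X=1$. A *Haar system Hardy space* $Y$ has a norm of one of two types.

* **Rearrangement-invariant (r.i.) type:** $\|f\|_Y=\|f\|_X$.
* **Square-function type:** $\|\sum a_Ih_I\|_Y=\|\rho(f_0,f_1,\dots)\|_X$, where $f_j=\sum_{I\in\mathcal D_j}a_I1_I$. Here $\rho(x)=\mathbb E|\sum_j\theta_jx_j|$, with independent random signs $\theta_j$.

We also allow $\rho$ to be the Euclidean norm. This includes dyadic $H^p$ and $SL^\infty$ with their usual norms.

The *diagonal* of $T:Y_N\to Y_N$ consists of the numbers $d_I=\langle Th_I,h_I\rangle/|I|$. We say that $\mathrm{Id}_{Y_n}$ *factors through $T$ with constant $C$* if $ATB=\mathrm{Id}_{Y_n}$ for some operators with $\|A\|\|B\|\le C$.

### Previous results

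Suppose $\|T\|\le\Gamma$. Speckhofer [S, Theorem 1.2] proved the following for every $Y$ and $N\ge C(\Gamma,\delta,\varepsilon)n^2$.

* If all $d_I\ge\delta$, then $\mathrm{Id}_{Y_n}$ factors through $T$ with constant $(1+\varepsilon)/\delta$.
* With no assumption on the diagonal, it factors through $T$ or $\mathrm{Id}-T$ with constant $2(1+\varepsilon)$.

For unconditional Haar systems he obtained a bound linear in $n$, whose slope is at least $42$ and grows with $\Gamma/(\delta\varepsilon)$ and the unconditional constant. Under the weaker assumption $|d_I|\ge\delta$, he obtained the constant $2(1+\varepsilon)^2/\delta$, with $N$ exponential in $n^2$ in general [S, Corollary 1.4]. He asked whether a linear bound always holds, and whether the exponential loss can be avoided [S, Questions 4.3 and 5.2].

For $H^p$, its dual and $SL^\infty$, Lechner [L] had obtained the constant $(1+\varepsilon)/\delta$ with $N=19n+O(1)$.

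For $L_p$, the restricted invertibility theorem of Bourgain and Tzafriri [BT] gives $N=n+O(1)$, as noted in [S]. That argument requires a projection onto the mean-zero functions, which costs a factor of up to $2$ in the constant. Theorem B below shows that some loss is unavoidable for $p=\infty$.

I know of no later improvement of these bounds. The subsequent papers [KS] and [KMS] treat infinite-dimensional problems.

### New results

**Theorem A.** *There is an absolute constant $C_0$ with the following property. Let $Y$ be a Haar system Hardy space, let $0<\varepsilon\le1$ and $0<\delta\le\Gamma$, and put*
$$N_0=2\log_2\frac{\Gamma}{\delta\varepsilon^2}+C_0.$$
*Let $N\ge2n+N_0$, and let $T:Y_N\to Y_N$ satisfy $\|T\|\le\Gamma$.*

1. *If all $d_I\ge\delta$, then $\mathrm{Id}_{Y_n}$ factors through $T$ with constant $(1+\varepsilon)/\delta$.*
2. *If all $|d_I|\ge\delta$, then it factors through $T$ with constant $2(1+\varepsilon)/\delta$. For square-function type, the constant is $(1+\varepsilon)/\delta$.*
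3. *Take $\delta=1$, and for square-function type assume $N\ge3n+N_0$. Then, with no assumption on the diagonal, $\mathrm{Id}_{Y_n}$ factors through $T$ or $\mathrm{Id}-T$ with constant $2(1+\varepsilon)$.*

**Theorem B.** *Let $Y$ be of r.i. type with $X=L_\infty$. There are absolute constants $c,C_1>0$ such that the following holds whenever $0<\tau\le c$ and $2^n\ge1/(c\tau)$.*

1. *Let $N\le2n$, and define $T$ on $Y_N$ by*
$$Tf(t)=f(t)-\tau f(t+\tfrac12\bmod1).$$
*Then $\|T\|\le1+\tau$ and all $d_I\ge1$, but $\mathrm{Id}_{Y_n}$ does not factor through $T$ with constant $1+c\tau$.*
2. *If $N\le2n-C_1$, there is a contraction $T$ on $Y_N$ such that $\mathrm{Id}_{Y_n}$ factors through neither $T$ nor $\mathrm{Id}-T$ with constant $2(1+c\tau)$.*

Thus, for fixed $\Gamma>\delta$ and fixed small $\varepsilon$, the least $N$ for which the conclusion of Theorem A(1) holds in all Haar system Hardy spaces is $2n+O(1)$. With a larger factorization constant, the slope can be brought arbitrarily close to the trivial lower bound $1$.

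**Theorem C.** *For $\alpha>0$ and $0<\delta\le\Gamma$, there is $C_*=C_*(\alpha,\Gamma,\delta)$ with the following property. Let $Y$ be a Haar system Hardy space, let $N\ge(1+\alpha)n+C_*$, and let $T:Y_N\to Y_N$ satisfy $\|T\|\le\Gamma$. Then $\mathrm{Id}_{Y_n}$ factors through $T$ or $\mathrm{Id}-T$ with constant $C_*$. If all $|d_I|\ge\delta$, it factors through $T$ with constant $C_*$.*

Theorem A and Remark 3 answer both questions of [S] affirmatively. I do not determine whether the slope $3$ in the square-function case of Theorem A(3) is optimal, or whether Theorem C holds with $\alpha=0$.

### Sources of the methods

Random signs in Haar blocks come from [L], and random faithful Haar systems from [S]. The use of Grothendieck's theorem to find large submatrices that are bounded on $L_2$ follows Bourgain and Tzafriri. I also recall the device of inverting $\mathrm{Id}-F$ through a small power of $F$ from their treatment of unconditional bases in [BT].

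For r.i. type we use random partitions that ignore the dyadic filtration. This removes the stabilization step responsible for the $n^2$ in [S].

## 2. Tools

The letter $C$ denotes absolute constants that may change from line to line. The letters $\theta,\theta'$ denote independent families of independent uniform signs. Adjoints refer to $\langle f,g\rangle=\int fg$. We identify $V_a$ with $\mathbb R^{2^a}$ through the indicators.

For $U:V_a\to V_b$, we write $\|U\|_X$ and $\|U\|_p$ for its operator norms in $X$ and $L_p$. The Frobenius and spectral norms of a matrix are $\|\cdot\|_F$ and $\|\cdot\|_{\rm op}$. We have
$$\|U\|_X\le\max(\|U\|_1,\|U\|_\infty)\le2^{\max(a,b)/2}\|U\|_2.\tag{1}$$
For $a=b$, the first inequality follows from Birkhoff's theorem: a matrix whose absolute row and column sums are at most $1$ is a convex combination of signed permutation matrices. Composing with an inclusion or a conditional expectation gives the general case. The second inequality follows by comparing $L_p$ norms on $V_a$ and $V_b$.

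In particular, $\|\cdot\|_X$ is monotone in $|f|$, and $\|f\|_1\le\|f\|_X\le\|f\|_\infty$. The projection $Pf=f-\int f$ has norm at most $2$.

Besides Hoeffding's inequality, we use the following standard results.

* **Khintchine.** For scalars, $(\sum a_i^2)^{1/2}\le\sqrt2\,\mathbb E|\sum\theta_ia_i|$. For $\zeta=\sum\theta_iv_i$ in a Hilbert space and $p\ge2$, we have $(\mathbb E|\zeta|^p)^{1/p}\le\sqrt p\,(\mathbb E|\zeta|^2)^{1/2}$.
* **Grothendieck** [P]. If $|\langle Uf,g\rangle|\le\Gamma\|f\|_\infty\|g\|_\infty$ on $V_a\times V_b$, there are probability densities $u\in V_a$ and $v\in V_b$ with $|\langle Uf,g\rangle|\le2\Gamma(\int f^2u)^{1/2}(\int g^2v)^{1/2}$.
* **Hanson–Wright** [RV]. For a square matrix $H$ and $u>0$, with probability at least $1-2e^{-u}$,
$$|\theta^{\mathsf T}H\theta-\mathbb E\theta^{\mathsf T}H\theta|\le C(\sqrt u\,\|H\|_F+u\|H\|_{\rm op}).$$
* **Decoupling** [FR, Chapter 8]. For vectors $v_{ij}$ in a normed space,
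$$\mathbb E\Big\|\sum_{i\ne j}\theta_i\theta_jv_{ij}\Big\|\le4\,\mathbb E\Big\|\sum_{i\ne j}\theta_i\theta'_jv_{ij}\Big\|.$$
* **Matrix Khintchine** [T, Theorem 4.1.1]. For $p\times p$ matrices $H_i$,
$$\mathbb E\Big\|\sum\theta_iH_i\Big\|_{\rm op}\le\sqrt{2\ln(2p)}\,\max\Big(\Big\|\sum H_iH_i^{\mathsf T}\Big\|_{\rm op},\Big\|\sum H_i^{\mathsf T}H_i\Big\|_{\rm op}\Big)^{1/2}.$$
* **Expanders** [F]. For every even $d\ge4$ and all sufficiently large $M$, there is a $d$-regular multigraph on $M$ vertices whose adjacency matrix has spectral norm at most $2\sqrt{d-1}+1$ on the mean-zero vectors.

## 3. Theorem A for r.i. type

In this section $m=2^{n+1}$, $M=2^{N+1}$ and $[M]=\{1,\dots,M\}$.

**Lemma 1.** *Every operator $W$ on $V_{N+1}=\mathbb R^M$ satisfies $\|W\|_F\le2\sqrt M\,\|W\|_X$.*

*Proof.* Let $F,G\subset[M]$ have the same cardinality $p\ge1$, and let $\theta$ be a vector of signs supported on $F$. Averaging over $G$ is a contraction, and $\|1_F\|_X=\|1_G\|_X$. Hence
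$$\sum_{x\in G}|(W\theta)_x|\le p\|W\|_X.$$
By duality, the same estimate holds for the transpose of the $G\times F$ submatrix. By Khintchine's inequality, this submatrix has a row and a column of Euclidean norm at most $\sqrt2\|W\|_X$.

Start with the whole matrix, and repeatedly delete such a row and column. Each of the $M$ steps removes entries whose squares sum to at most $4\|W\|_X^2$. ∎

**Proposition 2.** *Let $Y$ be of r.i. type, let $T:Y_N\to Y_N$ satisfy $\|T\|\le\Gamma$, and let $\bar d=\operatorname{tr}T/(M-1)$ be the average of its diagonal.*

*(a) If $0<\eta\le1$ and $2^{N-n}\ge2/\eta$, there are $B:Y_n\to Y_N$ and $A:Y_N\to Y_n$ with*
$$AB=\mathrm{Id},\qquad\|A\|\|B\|\le(1+\eta)^2,\qquad\|ATB-\bar d\,\mathrm{Id}\|\le C\Gamma\eta^{-1/2}2^{n-N/2}.$$

*(b) If $N\ge n$, there are contractions $A,B$ with $AB=\mathrm{Id}$ and $\|ATB-\bar d\,\mathrm{Id}\|\le C\Gamma2^{(3n-N)/2}$.*

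*Proof.* Since $\bar d$ is the average of the eigenvalues, $|\bar d|\le\|T\|$. The $M\times M$ matrix $W=(T-\bar d\,\mathrm{Id})P$ has zero trace, zero row sums and zero column sums. Lemma 1 gives $\|W\|_F\le8\Gamma\sqrt M$.

**Random blocks.** For (a), put $q=m+\lfloor\eta m\rfloor$ and $k=\lfloor M/q\rfloor$. Since $M/(2m)$ is an integer, $k\ge M/(2m)\ge1/\eta$. Choose disjoint $k$-element sets $\Omega_1,\dots,\Omega_q\subset[M]$ uniformly at random, and put
$$E_{ij}=\frac1k\sum_{x\in\Omega_i,\,y\in\Omega_j}W_{xy}.$$
Then
$$k^2\,\mathbb EE_{ij}^2=\sum_{x,y,x',y'}W_{xy}W_{x'y'}\,\mathbb P(x,x'\in\Omega_i,\ y,y'\in\Omega_j).\tag{2}$$
For fixed $i,j$, the probability depends only on the pattern of equalities among $x,y,x',y'$. It is at most $2k^2/M^2$ if $i\ne j$, and at most $k/M$ if $i=j$.

Fix a partition of the four positions, and sum $W_{xy}W_{x'y'}$ over all quadruples that are constant on its parts. This sum vanishes if some part is a singleton. The remaining four partitions give
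$$(\operatorname{tr}W)^2=0,\qquad\sum W_{xy}^2,\qquad\sum W_{xy}W_{yx},\qquad\sum W_{xx}^2,$$
each of modulus at most $\|W\|_F^2$. By Möbius inversion over the fifteen partitions, the sum over quadruples with any *exact* pattern of equalities has modulus at most $C\|W\|_F^2$. Thus (2) gives
$$\mathbb E\|E\|_F^2\le C\Gamma^2\Big(\frac{q^2}M+\frac qk\Big)\le C\Gamma^2\frac{m^2}M.$$
Fix sets for which $\|E\|_F\le C\Gamma m/\sqrt M$.

**Discarding blocks.** Discard the $q-m$ indices $i$ for which $\sum_j(E_{ij}^2+E_{ji}^2)$ is largest, and relabel the others $1,\dots,m$. For each remaining index this sum is at most
$$\frac{2\|E\|_F^2}{q-m+1}\le\frac{2\|E\|_F^2}{\eta m}.$$
By Cauchy–Schwarz and (1), the remaining $m\times m$ matrix $E'$ satisfies
$$\|E'\|_X\le\sqrt{2/\eta}\,\|E\|_F.\tag{3}$$

**The operators.** Let $\Omega_0$ be the complement of $\Omega_1\cup\dots\cup\Omega_m$, and define
$$Bf=\sum_{i=1}^mf_i1_{\Omega_i},\qquad(Ag)_i=\frac1k\Big(\sum_{x\in\Omega_i}g_x+\frac1m\sum_{x\in\Omega_0}g_x\Big).$$
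Both maps preserve mean zero, and $AB=\mathrm{Id}$. In both $L_1$ and $L_\infty$,
$$\|B\|\le1,\qquad\|A\|\le\frac M{mk}\le\frac qm\Big(1+\frac1k\Big)\le(1+\eta)^2.$$
By (1), these bounds also hold in $X$.

For $f\in Y_n$, the vector $(ATB-\bar d\,\mathrm{Id})f=AWBf$ has mean zero and differs from $E'f$ by a constant. It therefore equals $PE'f$, and (3) proves (a).

For (b), take $q=m$ and $k=M/m$, and discard nothing. Then $A,B$ are contractions, the bound for $\|E\|_F$ is unchanged, and (1) gives $\|E\|_X\le\sqrt m\,\|E\|_F$. ∎

*Proof of Theorem A for r.i. type.* Suppose first that $|\bar d|\ge\delta/2$ and $\|T\|\le2\Gamma$. Apply Proposition 2(a) with $\eta=\varepsilon/8$. For large $C_0$, its hypothesis holds and the error is at most $\eta|\bar d|$. Inverting $ATB$ by a Neumann series gives a factorization with constant
$$\frac{(1+\eta)^2}{(1-\eta)|\bar d|}\le\frac{1+\varepsilon}{|\bar d|}.$$

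In part 1, we have $\bar d\ge\delta$. In part 3, one of $T$ and $\mathrm{Id}-T$ has average diagonal at least $1/2$, and both have norm at most $2\Gamma$.

For part 2, interchanging the halves of an interval $K\in\mathcal D_N$ is an isometry of $Y_N$. It changes the sign of $h_K$ and fixes the other Haar functions. By composing $T$ with such isometries, we can give all $2^N$ diagonal entries on the last level any prescribed common sign. Choose the sign of the sum of the other diagonal entries. Then $|\operatorname{tr}T|\ge\delta2^N$, so $|\bar d|\ge\delta/2$. ∎

**Remark 3.** Question 4.3 of [S] asks for slightly more: contractions with $AB=\mathrm{Id}$ such that $ATB$ is close to a scalar, with $N$ linear in $n$. The scalar must be bounded by $\|T\|$ and must almost preserve a positive lower bound on the diagonal. Proposition 2(b) gives this for r.i. type. For square-function type the Haar system is $1$-unconditional, so [S, Proposition 4.1] applies. The answer is thus affirmative in this form too.

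## 4. Square-function type and Theorem C

For a finite set $J$ of nonnegative integers, let $Z(J)$ be the space of families $f=(f_j)_{j\in J}$, with $f_j\in V_j$, under the norm $\|\rho(f)\|_X$. We regard $1_I$, for $I\in\mathcal D_j$, as an element of the $j$th component. These vectors form a $1$-unconditional basis, and diagonals refer to this basis.

We have $Z(\{j\})=(V_j,\|\cdot\|_X)$. For square-function type, $Y_n=Z(\{0,\dots,n\})$. The blocks $U_{ij}:V_j\to V_i$ of an operator $U$ on $Z(J)$ satisfy
$$\max_{i,j}\|U_{ij}\|_X\le\|U\|\le\sum_{i,j}\|U_{ij}\|_X.\tag{4}$$

### Block embeddings

Let $J=\{a,\dots,n\}$, let $s\ge0$ be an integer, and let $J'=\{l_a<\dots<l_n\}$, where $l_a\ge a+s$. Put $l_j=j+s$ for $j<a$. Then $l_j\ge j+s$ for all $j$.

For each $Q\in\mathcal D_s$, choose $\omega^Q\in\{0,1\}^n$. For $t\in Q$ with binary digits $t_1,t_2,\dots$, let $\varphi(t)\in\mathcal D_n$ be the interval with digits
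$$t_{l_i}+\omega_i^Q\pmod 2,\qquad1\le i\le n.$$
Define $\Phi:V_n\to V_{l_n}$ by letting $\Phi f(t)$ be the value of $f$ on $\varphi(t)$. The map $\varphi$ is uniformly distributed on each $Q$, so $\Phi$ preserves distributions.

On an interval $K\in\mathcal D_{l_j}$, the first $j$ digits of $\varphi$ are constant and determine an interval $I(K)\in\mathcal D_j$. The remaining digits are uniformly distributed on $K$. Hence
$$\Phi1_I=\sum_{I(K)=I}1_K,\qquad\Phi^*1_K=\frac{|K|}{|I(K)|}1_{I(K)}.$$
Given numbers $\xi_K\in[-1,1]$, define $B:Z(J)\to Z(J')$ and $A:Z(J')\to Z(J)$ by
$$B1_I=\sum_{I(K)=I}\xi_K1_K,\qquad A1_K=\xi_K\frac{|K|}{|I(K)|}1_{I(K)}.\tag{5}$$

**Both maps are contractions.** By unconditionality it suffices to take all $\xi_K=1$. Then $\rho(Bf)=\Phi\rho(f)$. Jensen's inequality gives $\rho(Ag)\le\Phi^*\rho(g)$, and $\|\Phi^*\|_X\le1$ by (1).

### The factorization estimate

**Lemma 4.** *Let $U:V_a\to V_b$ satisfy $\|U\|_X\le\Gamma$. Let $0<\kappa<1$ and $\Lambda=4\Gamma/\kappa$. There are exceptional subfamilies of $\mathcal D_a$ and $\mathcal D_b$, each of total length at most $\kappa$, with the following property. If $U'$ is obtained by setting some columns and rows of $U$ to zero, including all exceptional ones, then*
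$$\|U'\|_2\le\Lambda,\qquad\sum_{L\in\mathcal D_a}|U'1_L|^2\le\Lambda^2,\qquad\sum_{K\in\mathcal D_b}|U'^*1_K|^2\le\Lambda^2,$$
*where the last two inequalities hold pointwise.*

*Proof.* We have $|\langle Uf,g\rangle|\le\Gamma\|f\|_\infty\|g\|_\infty$. Take the densities $u,v$ from Grothendieck's theorem, and declare exceptional the intervals on which they exceed $2/\kappa$. These have total length at most $\kappa/2$ on each side. Their removal gives the first inequality.

By Khintchine's inequality, $\int(\sum_L|U1_L|^2)^{1/2}\le\sqrt2\,\Gamma$, and likewise for $U^*$. Also declare exceptional the intervals on which these square functions exceed $\Lambda$. This adds length at most $\kappa/2$ on each side. ∎

**Proposition 5.** *Let $J,J',s$ be as above, and let $0<\delta\le\Gamma$. Let $T$ be an operator on $Z(J')$ with $\|T\|\le\Gamma$, whose diagonal satisfies*
$$\sum_{K\in\mathcal D_l}|K|\min(|d_K|,2\delta)\ge\delta\tag{6}$$
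*for every $l\in J'$.*

*(a) If $0<\varepsilon\le1$ and $s\ge n+2\log_2\frac\Gamma{\delta\varepsilon^2}+C$, then $\mathrm{Id}_{Z(J)}$ factors through $T$ with constant $(1+\varepsilon)/\delta$.*

*(b) If $r\ge1$ is an integer and $s\ge n/r+14\log_2(n+1)+2\log_2(\Gamma/\delta)+C$, then it factors through $T$ with constant $6\delta^{-1}(3\Gamma/\delta)^{r-1}$.*

*Proof.* After composing with a diagonal isometry, we may assume that all $d_K\ge0$. Take $\eta=\varepsilon/8$ in (a), and $\eta=1/6$ in (b). In both cases, $2^s\eta^2\ge2(n+1)$ when $C$ is large.

**Step 1: removing exceptional intervals.** For $i,j\in J$, apply Lemma 4 to the block of $T$ from $V_{l_j}$ to $V_{l_i}$, with
$$\kappa_{ij}=\frac\eta{6(1+|i-j|)^2},\qquad\Lambda_{ij}=\frac{24\Gamma}\eta(1+|i-j|)^2.$$
Put $\chi_K=0$ if $K$ is exceptional for some block, and $\chi_K=1$ otherwise. Since $\sum_{h\in\mathbb Z}(1+|h|)^{-2}<3$, the exceptional intervals on each level have total length at most $\eta$.

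Let $T'=\chi T\chi$. Its blocks $T'_{ij}:V_{l_j}\to V_{l_i}$ satisfy the conclusions of Lemma 4 with $\Lambda_{ij}$.

**Step 2: choosing the blocks.** Use (5) with $\xi_K=\chi_K\theta_K$, and write
$$ATB=D+E,\qquad D=\mathbb E_\theta(ATB).$$
The operator $D$ is diagonal, with entries
$$D_I=\frac1{|I|}\sum_{I(K)=I}|K|\chi_Kd_K\ge\frac1{|I|}\sum_{I(K)=I}|K|\chi_K\min(d_K,2\delta).$$

Choose the $\omega^Q$ independently and uniformly. Group the terms on the right according to the interval $Q\in\mathcal D_s$ containing $K$. The right side is then an average of $2^s$ independent variables with values in $[0,2\delta]$. Each $I(K)$ is uniformly distributed on its level, so by (6) the mean of this average is at least $(1-2\eta)\delta$. Hoeffding's inequality gives
$$\mathbb P\big(D_I<(1-3\eta)\delta\big)\le e^{-2^s\eta^2/2}\le e^{-(n+1)}.$$
There are fewer than $2^{n+1}$ intervals $I$. We may therefore fix $\omega$ so that
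$$D_I\ge(1-3\eta)\delta\quad\text{for all }I.\tag{7}$$
Only the signs $\theta$ remain random.

**Step 3: proof of (a).** The norm $\|E_{ij}\|_\infty$ is the maximum of $|\langle E_{ij}f,g\rangle|$ over sign-valued $f\in V_j$ and $g=2^i1_I$, with $I\in\mathcal D_i$. For such a pair, $\langle E_{ij}f,g\rangle$ is the centered quadratic form in $\theta$ with coefficients
$$H_{KL}=(\Phi g)|_K\,(\Phi f)|_L\,\langle T'_{ij}1_L,1_K\rangle,\qquad K\in\mathcal D_{l_i},\ L\in\mathcal D_{l_j}.$$
The $L_2$ bound in Lemma 4 gives
$$\|H\|_{\rm op}\le2^{i-(l_i+l_j)/2}\Lambda_{ij}\le2^{(i-j)/2-s}\Lambda_{ij}.$$

For fixed $K$, the sum $\sum_L\langle T'_{ij}1_L,1_K\rangle^2$ is at most $2^{-l_i-l_j}\Lambda_{ij}^2$ by the $L_2$ bound. It is also at most $2^{-2l_i}\Lambda_{ij}^2$ by the pointwise bound. Since $H$ has at most $2^{l_i-i}$ nonzero rows,
$$\|H\|_F^2\le2^{i-\max(l_i,l_j)}\Lambda_{ij}^2\le2^{\min(i,j)-j-s}\Lambda_{ij}^2.$$

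Apply Hanson–Wright with $u=2^j+4(n+1)$, and take a union bound over the $2^{2^j+i}$ pairs $(f,g)$. Since $s\ge n$, we obtain
$$\|E_{ij}\|_\infty\le C\Lambda_{ij}2^{-s/2}\big(2^{\min(i,j)/2}+n+1\big),$$
except with probability at most $2^{n+1}e^{-4(n+1)}$.

The conclusions of Lemma 4 are symmetric under taking adjoints. The same estimate therefore applies to $\|E_{ij}\|_1=\|E_{ij}^*\|_\infty$. As $2(n+1)^22^{n+1}e^{-4(n+1)}<1$, some choice of signs satisfies all these estimates. For that choice, (1) and (4) give
$$\|E\|\le\frac{C\Gamma}\eta2^{-s/2}\Big(\sum_{i=0}^n(n-i+1)^32^{i/2}+(n+1)^5\Big)\le\frac{C\Gamma}\eta2^{(n-s)/2}\le\eta\delta.$$
By (7) and unconditionality, $ATB$ is invertible, with
$$\|(ATB)^{-1}\|\le\frac1{(1-4\eta)\delta}\le\frac{1+\varepsilon}\delta.$$
This proves (a).

**Step 4: a Hilbert space estimate for (b).** Use the Hilbert norm $(\sum_j\|f_j\|_2^2)^{1/2}$ and the orthonormal vectors $e_K=|K|^{-1/2}1_K$. Let $W$ be the matrix of $T'$ with its diagonal removed. Then
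$$w:=\|W\|_{\rm op}\le2\sum_{i,j}\Lambda_{ij}\le C(n+1)^4\Gamma.$$
Put $\gamma_K=(|K|/|I(K)|)^{1/2}$ and $G_\theta e_K=\theta_K\gamma_Ke_{I(K)}$. We have
$$\gamma_K^2\le2^{-s},\qquad\sum_{I(K)=I}\gamma_K^2=1,\qquad\|G_\theta\|_{\rm op}=1,\qquad E=G_\theta WG_\theta^{\mathsf T}.$$
With $z_K=G_{\theta'}W^{\mathsf T}e_K$, decoupling gives
$$\mathbb E\|E\|_{\rm op}\le4\,\mathbb E\Big\|\sum_K\theta_K\gamma_Ke_{I(K)}z_K^{\mathsf T}\Big\|_{\rm op}.$$

Condition on $\theta'$. The two variance terms in the matrix Khintchine inequality are
$$\Big\|\sum_K\gamma_K^2z_Kz_K^{\mathsf T}\Big\|_{\rm op}\le2^{-s}w^2\qquad\text{and}\qquad\max_I\nu_I^2,\quad\text{where }\nu_I^2=\sum_{I(K)=I}\gamma_K^2|z_K|^2.$$
Since $\mathbb E|z_K|^2=\sum_L\gamma_L^2W_{KL}^2\le2^{-s}w^2$, we have $\mathbb E\nu_I^2\le2^{-s}w^2$.

Each $\nu_I$ is the norm of a Hilbert-space-valued Rademacher sum in $\theta'$. Khintchine's inequality with $p=n+2$ yields
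$$\mathbb E\max_I\nu_I\le\Big(\sum_I\mathbb E\nu_I^p\Big)^{1/p}\le2\sqrt{n+2}\,2^{-s/2}w.$$
The matrices have size less than $2^{n+1}$. Consequently some choice of signs satisfies
$$\|E\|_{\rm op}\le C(n+1)^5\Gamma2^{-s/2}.\tag{8}$$

**Step 5: proof of (b).** Put $F=-D^{-1}E=\mathrm{Id}-D^{-1}ATB$. Since $D_I\ge\delta/2$, we have $\|F\|\le3\Gamma/\delta$ on $Z(J)$. By (8) and the hypothesis on $s$,
$$\|F\|_{\rm op}\le\frac{2^{-n/(2r)}}{2(n+1)^2}.$$
Applying (1) and (4) to $F^r$ gives
$$\|F^r\|\le(n+1)^22^{n/2}\|F\|_{\rm op}^r\le\tfrac12.$$
Hence $ATB$ has inverse $(\mathrm{Id}-F^r)^{-1}(\mathrm{Id}+F+\dots+F^{r-1})D^{-1}$. Its norm is at most
$$\frac4\delta\sum_{i=0}^{r-1}(3\Gamma/\delta)^i\le\frac6\delta(3\Gamma/\delta)^{r-1}.\qquad∎$$

### Proof of Theorem A for square-function type

Take $J=\{0,\dots,n\}$. For parts 1 and 2, compress $T$ to the last $n+1$ levels, and apply Proposition 5(a) with $s=N-n$.

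For part 3, note that every real $d$ satisfies
$$\min(|d|,1)+\min(|1-d|,1)\ge1.\tag{9}$$
Each level therefore satisfies (6), with $\delta=1/2$, for $T$ or for $\mathrm{Id}-T$. Among the last $2n+1$ levels, some $n+1$ do so for the same operator. Compress that operator to those levels, and apply Proposition 5(a) with $s=N-2n$. ∎

### Proof of Theorem C

Fix an integer $r>3/\alpha$. In each application of Proposition 5(b) below, the hypothesis on $s$ follows from
$$N\ge(1+2/r)n+C\log_2(n+2)+C(r,\Gamma,\delta).$$
This inequality holds when $C_*$ is sufficiently large.

**R.i. type.** The last Haar level of $Y_N$ is isometric to $Z(\{N\})$. The coordinate projection onto it is $(\mathrm{Id}-U)/2$, where the isometry $U$ interchanges the halves of every $K\in\mathcal D_N$. Compressing an operator to this level therefore does not increase its norm.

The space $Y_n$ is $2$-complemented in $V_{n+1}=Z(\{n+1\})$. Both assertions follow from Proposition 5(b), with $J=\{n+1\}$, $J'=\{N\}$ and $s=N-n-1$. For the assertion about $T$ or $\mathrm{Id}-T$, use (9).

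**Square-function type, large diagonal.** Apply Proposition 5(b) with $J=\{0,\dots,n\}$, the last $n+1$ levels as $J'$, and $s=N-n$.

**Square-function type, arbitrary $T$.** We first reduce the number of levels needed. Put
$$b=\lceil(n+1)/r\rceil,\qquad t=\lceil\log_2r\rceil,\qquad J=\{n+t-b+1,\dots,n+t\}.$$
Partition $\{0,\dots,n\}$ into at most $r$ intervals $J_\nu$, each containing at most $b$ integers. Choose distinct $Q_\nu\in\mathcal D_t$.

Translating $J_\nu$ so that its maximum becomes $n+t$ moves it by at least $t$, and places it inside $J$. Apply (5) to this translate, with $s=t$. Take $\xi_K=1$ for $K\subset Q_\nu$, and $\xi_K=0$ otherwise. Composing with coordinate maps, we get contractions $B_\nu:Z(J_\nu)\to Z(J)$ and $A_\nu:Z(J)\to Z(J_\nu)$ such that
$$A_\nu B_\nu=2^{-t}\mathrm{Id},\qquad A_\nu B_{\nu'}=0\quad(\nu\ne\nu').$$
Summing over $\nu$ shows that $\mathrm{Id}_{Y_n}$ factors through $\mathrm{Id}_{Z(J)}$ with constant $2^tr^2\le2r^3$.

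By (9), among the last $2b-1$ levels of $Y_N$, some $b$ satisfy (6) with $\delta=1/2$ for the same one of $T$ and $\mathrm{Id}-T$. Apply Proposition 5(b) to $J$ and these levels, with $s=N-n-t-b+1$. ∎

## 5. The lower bound

Now $X=L_\infty$ and $Y$ is of r.i. type. If $N<n$, no factorization exists, by dimension. Assume $N\ge n$, and put $m=2^{n+1}$, $M=2^{N+1}$ and $k=M/m$.

For a matrix $U$ with $p$ rows, let $[U]=\frac1p\sum_{i,j}|U_{ij}|$ be its average absolute row sum. Then
$$[UU']\le[U]\,\|U'\|_\infty,\qquad[UU']\le\|U\|_1[U'].\tag{10}$$
If $U$ is square, also $|\operatorname{tr}U|\le p[U]$.

For a map $\pi:\{1,\dots,M\}\to\{1,\dots,m\}$, put $B_\pi f=f\circ\pi$ and $A_\pi=k^{-1}B_\pi^{\mathsf T}$. Call $\pi$ *balanced* if every fibre has $k$ elements. In that case $A_\pi,B_\pi$ are contractions in every $L_p$, and $A_\pi B_\pi=\mathrm{Id}$.

The next lemma forces almost optimal factorizations of the mean-zero space to be close to such a pair.

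**Lemma 6.** *Let $A=(a_{ix})$ be $m\times M$ and $B=(b_{xi})$ be $M\times m$, with $\|A\|_\infty,\|B\|_\infty\le1$. Suppose all columns of $A$ have the same nonnegative sum. Put $\Delta=1-\operatorname{tr}(AB)/m$. Then some balanced $\pi$ satisfies*
$$[A-A_\pi]+[B-B_\pi]\le57\Delta.$$

*Proof.* Since $1-\Delta=\frac1m\sum a_{ix}b_{xi}\le[A]\le1$, we have
$$\frac1m\sum_{i,x}|a_{ix}|(1-|b_{xi}|)\le\Delta.$$
Choose $\pi(x)$ to maximize $|b_{xi}|$ over $i$. For $i\ne\pi(x)$ we have $|b_{xi}|\le1/2$. The corresponding entries of $A$ therefore contribute at most $2\Delta$ to $[A]$.

Put $\mu_x=a_{\pi(x)x}/m$, and write the common column sum as $\kappa m/M$, with $\kappa\ge0$. Then
$$1-3\Delta\le\sum_x|\mu_x|\le1,\qquad\sum_x|\mu_x-\kappa/M|\le2\Delta.$$
It follows that $|\kappa-1|\le5\Delta$. Hence
$$\sum_x|\mu_x-1/M|\le7\Delta,\qquad[A-A_\pi]\le9\Delta.\tag{11}$$

By (10) and (11),
$$\frac1M\sum_xb_{x\pi(x)}=\frac1m\operatorname{tr}(A_\pi B)\ge1-10\Delta.$$
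Row $x$ of $B-B_\pi$ has absolute sum at most $2(1-b_{x\pi(x)})$. Thus $[B-B_\pi]\le20\Delta$.

Finally, $\sum_{\pi(x)=i}|\mu_x|\le1/m$ for each $i$. With (11), this gives
$$\sum_i\big(|\pi^{-1}(i)|-k\big)_+\le7\Delta M.$$
We can therefore balance $\pi$ by changing at most $7\Delta M$ of its values. This changes each of $A_\pi$ and $B_\pi$ by at most $14\Delta$ in the norm $[\cdot]$. ∎

**Proposition 7.** *There are absolute constants $c_1,\beta\in(0,1)$ with the following property. Let $S$ be a doubly stochastic $M\times M$ matrix with at most $m/(2k)$ nonzero entries in each row. Let $|\sigma|\le c_1$, and assume that either $\sigma<0$ or $\|SP\|_2\le\beta$. If $\varepsilon>0$ and $\mathrm{Id}_{Y_n}$ factors through $(\mathrm{Id}+\sigma S)|_{Y_N}$ with constant $1+\varepsilon$, then*
$$|\sigma|\le C(\varepsilon+1/m).$$

*Proof.* After rescaling, there are contractions $A,B$ with $A(\mathrm{Id}+\sigma S)B=\lambda\,\mathrm{Id}_{Y_n}$, where $\lambda=1/(1+\varepsilon)$. Extend each coordinate functional of $A$ and $B$ by Hahn–Banach. This gives matrices, still denoted by $A,B$, with $\|A\|_\infty,\|B\|_\infty\le1$ and
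$$ABP+\sigma ASBP=\lambda P.\tag{12}$$

Since $A$ maps mean-zero vectors to mean-zero vectors, its column sums are equal. Replacing $(A,B)$ by $(-A,-B)$ if necessary, we may assume they are nonnegative. Take $\Delta$ and $\pi$ from Lemma 6, and put $G=A_\pi SB_\pi$. By (10),
$$[ABP-P]\le C\Delta,\qquad[ASBP-GP]\le C\Delta.\tag{13}$$

Each row of $G$ is a probability vector with at most $m/2$ nonzero entries. Right multiplication by $P$ subtracts $1/m$ from every entry, so $[GP]\ge1$. Equations (12) and (13) now give
$$|\sigma|\le C_2(\varepsilon+\Delta),\tag{14}$$
where the absolute constant $C_2$ does not depend on $c_1$ or $\beta$.

It remains to bound $\Delta$. We have $\operatorname{tr}(GP)=\operatorname{tr}G-1\ge-1$. If $\|SP\|_2\le\beta$, then $\|GP\|_2\le\beta$, and so $|\operatorname{tr}(GP)|\le\beta m$. Under either hypothesis,
$$\sigma\operatorname{tr}(GP)\le1+|\sigma|\beta m.$$
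Also, $\operatorname{tr}(AB)-\operatorname{tr}(ABP)$ is the mean of $AB1$, which has modulus at most $1$. Taking traces in (12) and using (13), we obtain
$$\lambda(1-1/m)\le1-\Delta+2/m+|\sigma|\beta+C|\sigma|\Delta.$$
For sufficiently small $c_1$, this implies
$$\Delta\le2\varepsilon+6/m+2|\sigma|\beta.$$
Choose $\beta\le1/(4C_2)$ and substitute into (14). ∎

*Proof of Theorem B.* Note that $m/(2k)=2^{2n-N}$. The hypothesis on $n$ gives $1/m\le c\tau$. If $c$ is small enough, the conclusion of Proposition 7 is therefore false for $|\sigma|=\tau$ and $\varepsilon=c\tau$.

For part 1, let $S$ be translation by $1/2$ modulo $1$. This is a permutation matrix, so the sparsity hypothesis holds when $N\le2n$. It sends $h_{[0,1)}$ to $-h_{[0,1)}$, and every other Haar function to a different Haar function. Hence $T=\mathrm{Id}-\tau S$ has diagonal at least $1$ and norm at most $1+\tau$. Proposition 7 with $\sigma=-\tau$ excludes the factorization.

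For part 2, fix an even $d\ge4$ with $(2\sqrt{d-1}+1)/d\le\beta$, and put $C_1=\log_2d$. Since $M\ge2^n\ge c^{-2}$, an expander as in Section 2 exists on $M$ vertices when $c$ is small. Let $S$ be its adjacency matrix divided by $d$. Then $\|SP\|_2\le\beta$, and each row has at most $d\le2^{2n-N}$ nonzero entries.

The operator $T=\frac12(\mathrm{Id}+\tau S)|_{Y_N}$ is a contraction, and $\mathrm{Id}-T=\frac12(\mathrm{Id}-\tau S)|_{Y_N}$. Proposition 7 with $\sigma=\pm\tau$ excludes a factorization with constant $2(1+c\tau)$ through either one. ∎
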